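\documentclass[12pt]{amsart}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assump}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}

\title[Periodic bailout dividends for level-dependent processes]{On the bailout dividend problem with periodic dividend payments for level-dependent regime-switching jump-diffusions}
\author{Claude}
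\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the bailout dividend problem with regime switching in which dividends are paid at Poisson times and capital may be injected at any time. Barrier strategies are known to be optimal when the surplus is a Markov additive process. We drop additivity: the drift, the volatility and the two-sided jumps may depend on the surplus, and the cost of capital may depend on the regime. We give an explicit concavity condition on the drift and the jumps under which a periodic-classical barrier strategy is optimal. This requires a growth condition which, up to its boundary case, is necessary for a finite value. The concavity condition is sharp: every regime that violates it is part of a two-regime model with no optimal barrier strategy. For a constant cost of capital, we also treat general modulating processes and renewal decision times.

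\medskip
\noindent\textbf{Keywords:} regime switching; level-dependent jump-diffusions; periodic dividends; capital injection; preservation of concavity.

\noindent\textbf{Mathematics Subject Classification:} 93E20, 60J76, 91G05.
\end{abstract}
\maketitle

\section{Introduction}

In the bailout version of de Finetti's problem, shareholders collect dividends and must keep the surplus non-negative through costly injections. For spectrally negative L\'evy processes, reflection at two barriers is optimal by Avram et al.\ \cite{APP}. Noba et al.\ \cite{NPYY} proved the analogue for dividends paid at Poisson times. Mata, Moreno-Franco, Noba and P\'erez \cite[Theorem 3.1]{MMNP} extended this to spectrally negative Markov additive processes (MAPs) with finitely many regimes. There it is optimal to reflect at zero and to pay, at each decision time, the excess over a regime-dependent barrier.

That theorem now has counterparts for spectrally positive regimes \cite{BWY} and for L\'evy processes with two-sided jumps \cite{MNP}; see \cite{MNPY} for continuous dividends. The most general result we know is due to Noba \cite{Noba}. He allows a general modulating process and renewal decision times, and he describes all optimal strategies. In these works the cost of capital is constant and the dynamics do not depend on the surplus, and the latter property is essential to the proofs. This excludes interest, risky investment, and premiums or claims that vary with the reserve.

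Level dependence has mostly been studied for diffusions, starting with \cite{SLG}. The closest result is by Zhu and Yang \cite{ZY}. They treat regime-switching diffusions with a bounded dividend rate, non-vanishing volatility, and a concave drift whose slope is at most the discount rate.

This paper determines which level-dependent regimes can be allowed in the theorem of \cite{MMNP}. We call a regime with generator $\cL$ \emph{concave} if, for each $k\ge0$, the function $\cL(\cdot\wedge k)$ is concave on either side of $k$. Every integrable L\'evy process is concave in this sense. A diffusion is concave exactly when its drift is, whatever its volatility. Our results are as follows.
\begin{enumerate}
\item If all regimes are concave and a growth condition holds, a periodic-classical barrier strategy is optimal (Theorem \ref{main}). Its lower barrier can be positive. If even the non-strict form of the growth condition fails, the value is infinite.
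\item If a regime is not concave, adding one trivial regime produces a model with no optimal barrier strategy (Theorem \ref{converse}).
\item Concave level-dependent terms can also be added to the general model of \cite{Noba} (Theorem \ref{general}). This contains the existence of an optimal barrier strategy proved there. We do not extend the description of all optimal strategies.
\end{enumerate}

Scale functions are not available here, and the surplus is not pathwise concave in its initial value. Instead we solve a lattice version of the Hamilton--Jacobi--Bellman (HJB) equation within the class of concave functions, and pass to the limit. Several ideas are borrowed. Our condition is a version, for increasing concave functions, of the local convexity preservation condition of Ekstr\"om and Tysk \cite{ET1,ET2}. Lattice approximations are standard in control \cite{KD} and in the study of monotonicity \cite{Kol}. Fixed points among concave functions are used in \cite{JP,MMNP}, and dynamic programming between decision times in \cite{Noba}. Injection at positive levels appears in a finite-horizon model in \cite{XXZ}.

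Section \ref{prelim} introduces the dynamics, and Section \ref{problem} states the problem and the results. Section \ref{lattice} solves the lattice problem, Section \ref{selection} selects the barriers, and Section \ref{verif} verifies their optimality. Sections \ref{necessity} and \ref{gen} prove Theorems \ref{converse} and \ref{general}. Technical proofs are in the Appendix. The letter $C$ denotes a constant that may change from line to line.

\section{Preliminaries on level-dependent jump-diffusions}\label{prelim}

\subsection{Regimes}
Fix a $\sigma$-finite measure $\Pi$ on a standard Borel space $Z=Z_1\sqcup Z_2$. A \emph{regime} consists of measurable functions $\mu(x)\in\R$, $\sigma(x)\ge0$ and $\gamma(x,z)\in\R$, defined for $x\ge0$ and $z\in Z$. We require that, for some $K<\infty$ and $\ell\in L^2(Z_2,\Pi)$ and all $x,y\ge0$,
\begin{equation}\label{lip}
\begin{gathered}
|\mu(0)|+\sigma(0)+\int_{Z_1}|\gamma(0,z)|\,\Pi(\mathrm dz)\le K,\\
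|\mu(x)-\mu(y)|+|\sigma(x)-\sigma(y)|+\int_{Z_1}|\gamma(x,z)-\gamma(y,z)|\,\Pi(\mathrm dz)\le K|x-y|,\\
|\gamma(0,z)|\le\ell(z),\qquad|\gamma(x,z)-\gamma(y,z)|\le\ell(z)|x-y|\qquad(z\in Z_2).
\end{gathered}
\end{equation}
We also require that the deficit caused by jumps from a high level is sublinear:
\begin{equation}\label{deficit}
\int_Z(x+\gamma(x,z))^-\,\Pi(\mathrm dz)=o(x),\qquad x\to\infty.
\end{equation}
The generator acts on functions defined on $\R$ by
\[
\cL f(x)=\mu(x)f'(x)+\tfrac12\sigma^2(x)f''(x)+\int_Z\big[f(x+\gamma(x,z))-f(x)-\gamma(x,z)f'(x)\big]\Pi(\mathrm dz),\quad x\ge0.
\]
Regimes that do not depend on $x$ correspond to integrable L\'evy processes. The \emph{zero regime} is $\mu=\sigma=\gamma=0$.

For $k\in[0,\infty]$ let $\phi_k(x):=x\wedge k$. For $x\ge0$ with $x\neq k$,
\[
G(x,k):=\cL\phi_k(x)=\mu(x)1_{\{x<k\}}-D(x,k),\qquad
D(x,k):=\begin{cases}\int(x+\gamma(x,z)-k)^+\,\Pi(\mathrm dz),&x<k,\\ \int(k-x-\gamma(x,z))^+\,\Pi(\mathrm dz),&x>k.\end{cases}
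\]

\begin{definition}
A regime is \emph{concave} if, for every $k\in[0,\infty)$, the function $G(\cdot,k)$ is concave on $[0,k)$ and on $(k,\infty)$.
\end{definition}

We attach two rates to a regime:
\[
\alpha:=\limsup_{x\to\infty}\frac{\mu(x)}x,\qquad\kappa:=\sup_{0\le x<y<k\le\infty}\frac{G(y,k)-G(x,k)}{y-x}\ \ge\alpha.
\]
If $\mu$ is concave, then $\kappa=\mu'_+(0)$ whenever $\gamma\le0$ or $x+\gamma(x,z)$ is non-decreasing in $x$.

\begin{remark}
The definition does not involve $\sigma$, which may vanish.
\begin{enumerate}
\item Let $\gamma(x,z)=g_0(z)+g_1(z)x$ with $g_1\ge-1$. Then $D(\cdot,k)$ is convex on either side of $k$, so the regime is concave if and only if $\mu$ is concave. This covers diffusions, and L\'evy risk processes with interest and risky investment.
\item Suppose that standard exponential claims arrive at a Lipschitz rate $\Lambda(x)$. Then $D(x,k)=\Lambda(x)e^{k-x}1_{\{x>k\}}$. The regime is concave if and only if $\mu$ is concave and $\Lambda(x)e^{-x}$ is convex.
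\end{enumerate}
\end{remark}

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{kernel}
(i) $G$ is continuous on $\{(x,k)\in[0,\infty)\times[0,\infty]:x\ne k\}$. For each $M$ there is a non-increasing function $\tau_M$, integrable on $(0,1)$, such that $D(x,k)\le\tau_M(|x-k|)$ for $x\le M$. In particular $h\tau_M(h)\to0$ as $h\downarrow0$.

(ii) For finite $k$, $D(x,k)=o(x)$ as $x\to\infty$. In a concave regime, $\mu$ is concave and $D(\cdot,k)$ is non-increasing on $(k,\infty)$.
\end{lemma}

\subsection{Reflected equations}
Let $B$ be a Brownian motion and $N$ a Poisson random measure with intensity $\mathrm dt\,\Pi(\mathrm dz)$, relative to a filtration satisfying the usual conditions. Write $\tilde N$ for the compensated measure. Let $(\mu_t,\sigma_t,\gamma_t)$ be a predictable family of regimes with common $K$ and $\ell$. For a c\`adl\`ag adapted process $U\ge0$, put
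\[
\Xi(U)(t):=\int_0^t\mu_s(U(s))\dd s+\int_0^t\sigma_s(U(s))\dd B(s)+\int_0^t\!\!\int_Z\gamma_s(U(s-),z)\,\tilde N(\mathrm ds,\mathrm dz).
\]
Let $N^r$ be a counting process with bounded intensity, and let $b$ be predictable with values in $[0,\infty]$. Put $\Psi(U):=\Xi(U)-\int_0^\cdot(U(s-)-b(s))^+\dd N^r(s)$, so that $\Psi=\Xi$ when $b=\infty$. Write $\|U\|_t:=\E\sup_{s\le t}|U(s)|$.

\begin{lemma}\label{stab}
Let $A$ and $a\ge0$ be c\`adl\`ag and adapted, with all norms $\|\cdot\|_t$ finite. The equation
\begin{equation}\label{refl}
U=A+\Psi(U)+R,\qquad R(t)=\sup_{s\le t}\big(a(s)-A(s)-\Psi(U)(s)\big)^+
\end{equation}
has a unique solution with finite norms, and $\|U\|_t+\|R\|_t\le C_t(1+\|A\|_t+\|a\|_t)$. Here $U\ge a$, and $\mathrm dR$ is carried by $\{U=a\}$. If $(U',R')$ is the solution for data $(A',a',\Psi')$, then
\[
\|U-U'\|_t+\|R-R'\|_t\le C_t\big(\|A-A'\|_t+\|a-a'\|_t+\|\Psi(U)-\Psi'(U)\|_t\big).
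\]
The constant $C_t$ depends only on $t$, $K$, $\ell$ and the bound on the intensity. Finally, every c\`adl\`ag adapted $U$ with $0\le U\le A+\Xi(U)$ has finite norms.
\end{lemma}

\section{The bailout dividend problem with level-dependent regimes}\label{problem}

\subsection{Formulation}
Let $H$ be a Markov chain on a finite set $E$ with transition rates $\lambda_{ij}$, and put $\lambda_i:=\sum_{j\ne i}\lambda_{ij}$. Each transition from $i$ to $j$ moves the surplus by an independent copy of an integrable real random variable $J_{ij}$. Let $X(t)$ be the sum of these jumps up to time $t$. The decision times are the points of a Cox process $N^r$ with intensity $r_{H(t-)}$, where $r_i\ge0$. All these objects are independent of $(B,N)$, and we use the augmented filtration generated by $(X,H,N^r,B,N)$.

State $i$ carries a regime $(\mu_i,\sigma_i,\gamma_i)$, a discount rate $q_i>0$ and a unit cost of capital $\beta_i>1$. We define $\Xi$ using the regime $H(t-)$ at time $t$, and we set $I(t):=\int_0^tq_{H(s)}\dd s$.

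A \emph{strategy} $\pi=(L,R)$ consists of dividends $L(t)=\int_0^t\nu(s)\dd N^r(s)$, with $\nu\ge0$ predictable, and an adapted, right-continuous, non-decreasing injection process $R$ with $R(0-)=0$. Its surplus must satisfy
\begin{equation}\label{surplus}
U=x+X+\Xi(U)-L+R\ge0.
\end{equation}
The strategy is \emph{admissible} if $\E\int_{[0,\infty)}e^{-I}\dd R<\infty$. For $x\ge0$ and $H(0)=i$, define
\[
V_\pi(x,i):=\E\Big[\int_{[0,\infty)}e^{-I(t)}\big(\mathrm dL(t)-\beta_{H(t)}\dd R(t)\big)\Big],\qquad V(x,i):=\sup_{\pi\text{ admissible}}V_\pi(x,i).
\]

Since the surplus may grow exponentially, we need a growth condition. For $p\in\R^E$ let
\[
\cK p(i):=(\alpha_i-q_i)p_i+\sum_{j\ne i}\lambda_{ij}(p_j-p_i)+r_i(1-p_i)^+.
\]

\begin{assump}\label{growth}
There is $p\in\R^E$ with $0<p_i<\beta_i$ and $\cK p(i)<0$ for all $i\in E$.
\end{assump}

If $\alpha_i<q_i$ for all $i$, this holds with a constant $p$ slightly below $1$.

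\subsection{Periodic-classical barrier strategies}
Let $0\le a(i)\le b(i)\le\infty$ with $a(i)<\infty$. The \emph{barrier strategy} $\pi^{a,b}$ pays the excess over $b(H(t))$ at each decision time, and reflects the surplus from below at $a(H(t))$. Formally, it solves \eqref{refl} with $A=x+X$ and barriers $a(H(t))$ and $b(H(t-))$. By uniqueness, $(U,H)$ is then a strong Markov process. We call $\pi^{a,b}$ \emph{optimal} if it is admissible and $V_{\pi^{a,b}}=V$ on $[0,\infty)\times E$.

\begin{theorem}\label{main}
Suppose that all regimes are concave.

(i) Under Assumption \ref{growth}, each $V(\cdot,i)$ is finite, concave and non-decreasing, and some barrier strategy $\pi^{a^*,b^*}$ is optimal. It can be chosen so that $b^*(i)<\infty$ whenever $p_i<1$, and $a^*(i)=0$ whenever
\begin{equation}\label{zero}
(\kappa_i-q_i)\beta_i+\sum_{j\ne i}\lambda_{ij}(\beta_j-\beta_i)\le0.
\end{equation}

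(ii) Let all $r_i$ be positive. If some $p$ satisfies $0<p_i\le\beta_i$ and $\cK p(i)\le0$ for all $i$, then $V=\sup_{a,b}V_{\pi^{a,b}}$. If there is no such $p$, then $V(\cdot,i)\equiv\infty$ for some $i$.
\end{theorem}

For L\'evy regimes $\alpha_i=\kappa_i=0$. With constant $\beta$, part (i) then gives $a^*=0$ and $b^*<\infty$, which contains \cite[Theorem 3.1]{MMNP}. The next result shows that concavity cannot be weakened.

\begin{theorem}\label{converse}
Let regime $1$ be any regime that is not concave, and let $q>\max(\alpha_1,0)$. Let $E=\{1,2\}$, where state $2$ is absorbing and carries the zero regime, and let $q_1=q_2=q$. There exist $\beta_1=\beta_2>1$, $r_1=r_2>0$, $\lambda_{12}>0$ and a bounded $J_{12}\le0$ for which Assumption \ref{growth} holds and no barrier strategy is optimal.
\end{theorem}

Thus a regime is concave \emph{if and only if} a barrier strategy is optimal in every model that satisfies Assumption \ref{growth} and is built from this regime and L\'evy regimes. A particular model with a non-concave regime may still have an optimal barrier strategy.

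\begin{remark}
Positive lower barriers are needed even for MAPs. Take two zero regimes, with state $2$ absorbing, $J_{12}=-1$ and $\beta_1<\beta_2\lambda_{12}/(\lambda_{12}+q_1)$. From $(0,1)$, reflection at zero yields $-\beta_2\lambda_{12}/(\lambda_{12}+q_1)$. Injecting one unit at once and keeping it yields the larger value $-\beta_1$.
\end{remark}

\subsection{General modulating processes}\label{genmodel}
Now let $(X,H)$ be a MAP whose modulator is a right process on a Radon space $E$, with $X$ c\`adl\`ag and $X(0)=0$. As in \cite{Noba}, assume the following:
\begin{itemize}
\item $\sup_{y\in E}\E_y\sup_{s\le1}|X(s)|<\infty$;
\item the decision times $0<T(1)<T(2)<\cdots$ form an independent renewal process;
\item $\beta>1$ is constant, and $y\mapsto q_y$ is measurable with $q_y\ge q_0>0$.
\end{itemize}
We take $I(t)$ to be finite for all $t$. In addition, let each $y$ carry a regime, measurable in $y$, with common $K$ and $\ell$. The noise $(B,N)$ is independent of $(X,H,T)$, and $\Xi$ is defined conditionally on $(X,H,T)$. The surplus is again \eqref{surplus}. The dividend at $T(n)$ may use all information available at that time, and barrier strategies pay after any simultaneous jump of $X$.

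\begin{theorem}\label{general}
Suppose that every regime is concave and that $\kappa_y\le q_y-q_0$ for all $y\in E$. Then $\pi^{0,b^*}$ is optimal for some bounded measurable $b^*:E\to[0,\infty)$.
\end{theorem}

The model of \cite{Noba} is the case in which every state carries the zero regime.

\section{An auxiliary problem on a lattice}\label{lattice}

Until Section \ref{gen}, $E$ is finite. For $f:\R\times E\to\R$ define
\begin{align*}
\cM f(x,i)&:=\sup_{l\ge0}\{l+f(x-l,i)\},\\
\cG f(x,i)&:=\cL_if(x,i)-q_if(x,i)+\sum_{j\ne i}\lambda_{ij}\big(\E f(x+J_{ij},j)-f(x,i)\big),\\
\cQ f(x,i)&:=\sum_{j\ne i}\lambda_{ij}\E f(x+J_{ij},j)+r_i\cM f(x,i)-(q_i+\lambda_i+r_i)f(x,i).
\end{align*}
The HJB operator is $\cH f:=\cG f+r_i(\cM f-f)=\cL_if+\cQ f$. If $f(\cdot,i)$ is concave with slope $\beta_i$ on $(-\infty,0]$, then
\begin{equation}\label{M}
\cM f(x,i)=(x-b)^++f(x\wedge b,i),\qquad b=\inf\{y:f'_+(y,i)\le1\}\in[0,\infty],
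\end{equation}
and this function is concave and non-decreasing. Under Assumption \ref{growth}, the function $\mathbf p(x,i):=p_ix$ satisfies, for some $c>0$,
\begin{equation}\label{lyap}
\cG\mathbf p(x,i)+r_i(1-p_i)^+x\le C-cx,\qquad x\ge0.
\end{equation}

\emph{In this section and the next, all regimes are concave, Assumption \ref{growth} holds, and $\inf_{x,i}\sigma_i(x)>0$.}

For each integer $M\ge1$, Lemma \ref{kernel} lets us choose $h\le1/M$, with $1/h$ an integer, such that
\begin{equation}\label{mesh}
\frac{\sigma_i^2(k)}{2h}\ge|\mu_i(k)|+2\tau_{M+1}(h),\qquad 0\le k\le M,\ i\in E.
\end{equation}
Let $\Lambda_h:=\{0,h,\dots,M\}$. Set $G_i^h(x,k):=G_i(x,k)$ for $x\ne k$, and $G^h_i(k,k):=-\sigma_i^2(k)/(2h)$.

\begin{lemma}\label{hinge}
For all small $\delta>0$, all $i$ and all $k\in\Lambda_h$, the function $\phi_k+\delta G_i^h(\cdot,k)$ is concave and non-decreasing on $\{0,h,2h,\dots\}$.
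\end{lemma}

\begin{proof}
Omit $i$, and let $\Delta(x):=G^h(x+h,k)-2G^h(x,k)+G^h(x-h,k)$ for $x\ge h$. If $|x-k|\ge2h$, then $\Delta(x)\le0$ because the regime is concave. Since $D\ge0$, \eqref{mesh} gives
\[
\Delta(k+h)\le2D(k+h,k)-\frac{\sigma^2(k)}{2h}\le0.
\]
If $k\ge2h$, then \eqref{mesh} and the concavity of $\mu$ give
\[
\Delta(k-h)\le\big[\mu(k)-2\mu(k-h)+\mu(k-2h)\big]+\Big[|\mu(k)|+2D(k-h,k)-\frac{\sigma^2(k)}{2h}\Big]\le0.
\]
The second difference of $\phi_k$ vanishes except at $k$. There it equals $-h$, which absorbs $\delta\Delta(k)$ for small $\delta$. So the function is concave. It is non-decreasing beyond $k$ by Lemma \ref{kernel}(ii), and hence everywhere.
\end{proof}

Let $\mathcal D_h$ be the set of functions
\[
f(x,i)=c_i+\sum_{k\in\Lambda_h}m_i(k)\phi_k(x),\qquad c_i\in\R,\quad m_i(k)\ge0,\quad\sum_km_i(k)=\beta_i.
\]
These are the concave piecewise linear functions with nodes in $\Lambda_h$, slope $\beta_i$ on $(-\infty,0]$ and slope $0$ on $[M,\infty)$. For such $f$ and $x\in\Lambda_h$, put
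\[
\cH^hf(x,i):=\sum_kG_i^h(x,k)m_i(k)+\cQ f(x,i).
\]

\begin{proposition}\label{discrete}
There are $v_h\in\mathcal D_h$ and $a_h(i)\in\Lambda_h$ such that $v_h(\cdot,i)$ has slope $\beta_i$ on $(-\infty,a_h(i)]$, and $\cH^hv_h(x,i)\le0$ for $x\in\Lambda_h$, with equality for $x\ge a_h(i)$.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$. For $f\in\mathcal D_h$, the function $g:=f+\delta\cH^hf$ is, up to a constant, a non-negative combination of the functions in Lemma \ref{hinge} (with $\delta/(1-\delta(q_i+\lambda_i+r_i))$ in place of $\delta$), of $\E f(\cdot+J_{ij},j)$ and of $\cM f$. Hence $g(\cdot,i)$ is concave and non-decreasing on $\Lambda_h$. Define
\[
\mathcal Tf(x,i):=\max_{y\in\Lambda_h,\ y\ge x}\{g(y,i)-\beta_i(y-x)\}\ \ge g(x,i),\qquad x\in\Lambda_h.
\]
Let $a(i)$ maximise $g(y,i)-\beta_iy$ over $\Lambda_h$. Then $\mathcal Tf(\cdot,i)$ has slope $\beta_i$ up to $a(i)$ and equals $g(\cdot,i)$ from $a(i)$ on. So it extends uniquely to an element of $\mathcal D_h$, and $\mathcal T:\mathcal D_h\to\mathcal D_h$ is continuous.

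The weights $m$ range over a compact set. Therefore
\[
\Big|\mathcal Tf(0,i)-(1-\delta(q_i+\lambda_i))c_i-\delta\sum_{j\ne i}\lambda_{ij}c_j\Big|\le C_h,
\]
where $C_h$ does not depend on $f$. It follows that $\mathcal T$ preserves the compact convex set $\{\max_i|c_i|\le C_h/(\delta\min_iq_i)\}$. Brouwer's theorem gives a fixed point $v_h$. The relations between $\mathcal Tv_h=v_h$ and $g=v_h+\delta\cH^hv_h$ are the assertions.
\end{proof}

Write $m_i^h$ for the weights of $v_h$.

\begin{lemma}\label{bounds}
There are constants $C_1,C_2$, independent of $M$ and $h$, such that
\[
-C_1\le v_h(x,i)\le C_1+p_ix\quad(x\ge0),\qquad a_h(i)\le C_1,\qquad m_i^h(k)\le C_2(1+k)h.
\]
The constant $C_1$ depends on the volatilities only through an upper bound for them on $[0,1]$.
\end{lemma}

\begin{proof}
Since $0<p_i<\beta_i$, the maximum $\omega$ of $v_h-\mathbf p$ over $\R\times E$ is attained at some $(x,i)$ with $x\in\Lambda_h$ and $x\ge a_h(i)$. There $0\le p_i-(v_h)'_+(x,i)\le m_i^h(x)$. By \eqref{mesh} and $D_i\ge0$,
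\[
\sum_kG_i^h(x,k)m_i^h(k)\le\mu_i(x)(v_h)'_+(x,i)-|\mu_i(x)|m_i^h(x)\le p_i\mu_i(x).
\]
Also $\cM v_h(x,i)-v_h(x,i)\le(1-p_i)^+x$. Using $v_h\le\omega+\mathbf p$ in the switching terms, we obtain from \eqref{lyap}
\[
0=\cH^hv_h(x,i)\le\cG\mathbf p(x,i)+r_i(1-p_i)^+x-q_i\omega\le C-q_i\omega.
\]
This is the upper bound.

Next let $i$ minimise $v_h(0,i)$. Each $v_h(\cdot,j)$ is $\beta_j$-Lipschitz and $\cM v_h\ge v_h$, so $\cQ v_h(x,i)\ge-q_iv_h(0,i)-C$ on $[0,1]$. Moreover, for every $k$,
\[
h\sum_{x\in\Lambda_h\cap[0,1)}|G_i^h(x,k)|\le\sup_{[0,1]}|\mu_i|+\tfrac12\sup_{[0,1]}\sigma_i^2+2\int_0^1\tau_1(s)\dd s.
\]
Averaging $\cH^hv_h(\cdot,i)\le0$ over these nodes gives the lower bound. The bound on $a_h$ follows from $v_h(0,i)+\beta_ia_h(i)\le\omega+p_ia_h(i)$.

Finally, $m_i^h(k)=0$ for $k<a_h(i)$. For $k\ge a_h(i)$, the equation $\cH^hv_h(k,i)=0$ gives
\[
\frac{\sigma_i^2(k)}{2h}m_i^h(k)\le\beta_i|\mu_i(k)|+\cQ v_h(k,i)\le C(1+k).\qedhere
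\]
\end{proof}

\section{Selection of the candidate barriers}\label{selection}

\begin{proposition}\label{smooth}
There are $v:\R\times E\to\R$ and $a(i)\in[0,C_1]$ such that, for each $i$:
\begin{enumerate}
\item[(i)] $v(\cdot,i)$ is concave and non-decreasing, has slope $\beta_i$ on $(-\infty,a(i)]$, and satisfies $-C_1\le v(x,i)\le C_1+p_ix$ for $x\ge0$;
\item[(ii)] $v'(\cdot,i)$ is locally Lipschitz on $\R$, and is $C^1$ except possibly at one point of $[0,\infty)$;
\item[(iii)] away from that point, $\cH v(\cdot,i)\le0$ on $(0,\infty)$, with equality on $(a(i),\infty)$;
\item[(iv)] $a(i)=0$ if \eqref{zero} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M\to\infty$ along a subsequence for which $v_h(0,i)\to c_i$, $a_h(i)\to a(i)$, and $m_i^h\to m_i$ weakly as measures on the compact space $[0,\infty]$. Then
\[
v_h(x,i)\to v(x,i):=c_i+\int_{[0,\infty]}\phi_k(x)\,m_i(\mathrm dk)
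\]
locally uniformly. As the $v_h$ are uniformly Lipschitz, also $\cQ v_h\to\cQ v$ locally uniformly. Lemma \ref{bounds} gives (i). It also shows that $m_i$ has a locally bounded density on $[0,\infty)$, which is $-v''(\cdot,i)$.

Fix $i$ and set
\[
\Phi_h(x):=\sum_{k\ne x}G_i(x,k)m_i^h(k)+\cQ v_h(x,i),\qquad\Phi(x):=\int G_i(x,k)\,m_i(\mathrm dk)+\cQ v(x,i).
\]
For $x\le x_0$ and $\eta<1$, the terms with $|k-x|\le\eta$ contribute at most $C\int_0^\eta(1+\tau_{x_0}(s))\dd s$ to either expression, uniformly in $h$. Off the diagonal, $G_i$ is continuous. Hence $\Phi$ is continuous on $[0,\infty)$, and $\Phi_h-\Phi\to0$ uniformly over the nodes in any bounded set.

By Proposition \ref{discrete}, $\Phi_h(x)\le0$ for $x<a_h(i)$, and $m_i^h(x)=2h\Phi_h(x)/\sigma_i^2(x)$ for $x\ge a_h(i)$. In the limit, $\Phi\le0$ on $(0,a(i))$ and $-v''=2\Phi/\sigma_i^2$ on $(a(i),\infty)$. By Tonelli's theorem, $\cH v=\frac12\sigma_i^2v''+\Phi$. This proves (ii) and (iii), and shows that $\Phi(a(i))\ge0$.

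Suppose that \eqref{zero} holds and $a(i)>0$. The measure $m_i$ is carried by $[a(i),\infty]$, and $\cM v=v$ on $(0,a(i))$. So the difference quotients of $\Phi$ on that interval are at most
\[
\kappa_i\beta_i+\sum_{j\ne i}\lambda_{ij}\beta_j-(q_i+\lambda_i)\beta_i\le0.
\]
Thus $0\ge\Phi\ge\Phi(a(i))\ge0$ there. Hence $\cH v(\cdot,i)=0$ on $(0,a(i))$ too, and we may replace $a(i)$ by $0$.
\end{proof}

The candidate dividend barrier is
\begin{equation}\label{bdef}
b(i):=\inf\{x:v'(x,i)\le1\}\in[a(i),\infty].
\end{equation}
For $0\le x<b(i)$ we have $x-C_1\le v(x,i)\le C_1+p_ix$. Hence $b(i)\le2C_1/(1-p_i)$ if $p_i<1$.

\section{Verification of optimality}\label{verif}

The next two lemmas do not use the standing assumptions of Sections \ref{lattice} and \ref{selection}. Call $f$ a \emph{test function} if each $f(\cdot,i)$ has a bounded, locally Lipschitz derivative, is $C^2$ except at finitely many points $x\ge0$ where $\sigma_i(x)>0$, and $|\cG f(x,i)|\le C(1+x)$. Conditions on $\cG f$ are imposed only away from the exceptional points. Put
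\[
P_\pi(t):=\E\int_{[0,t]}e^{-I}(\mathrm dL-\beta_H\dd R),\qquad\nabla f(s):=\int_0^1f'\big(U(s)-u\Delta R(s),H(s)\big)\dd u.
\]

\begin{lemma}[Verification lemma]\label{dynkin}
Let $f$ be a test function, and let $\pi$ be a strategy with $\E R(t)<\infty$ for all $t$. Then
\begin{multline}\label{ito}
\E\big[e^{-I(t)}f(U(t),H(t))\big]-f(x,i)\\
=\E\int_0^te^{-I}\big\{\cG f(U,H)+r_H\big(f(U-\nu,H)-f(U,H)\big)\big\}\dd s+\E\int_{[0,t]}e^{-I}\nabla f\dd R.
\end{multline}
If $f'(\cdot,j)\le\beta_j$ for all $j$ and $\cH f\le0$, then
\begin{equation}\label{ver}
P_\pi(t)+\E\big[e^{-I(t)}f(U(t),H(t))\big]\le f(x,i).
\end{equation}
For $\pi=\pi^{a,b}$, the reverse inequality holds if instead each $f(\cdot,j)$ has slope $\beta_j$ on $(-\infty,a(j)]$ and
\[
\cG f(y,j)+r_j\big[(y-b(j))^++f(y\wedge b(j),j)-f(y,j)\big]\ge0,\qquad y\ge a(j).
\]
\end{lemma}

The proof is in the Appendix.

\begin{lemma}\label{adm}
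(i) Under Assumption \ref{growth}, every admissible strategy satisfies $\E\int_0^\infty e^{-I}(1+U)\dd s<\infty$.

(ii) Suppose that $\E R(t)<\infty$ for all $t$, that $\nu(t)\le U(t-)$, and that $\mathrm dR$ is carried by $\{U\le\bar a\}$ for a constant $\bar a$. If all regimes are concave, then $\E\int_{[0,\infty)}e^{-I}\dd R\le C$, where $C$ depends only on the model and $\bar a$. If Assumption \ref{growth} holds instead, the strategy is still admissible.
\end{lemma}

\begin{proof}
Applying \eqref{ito} to $\mathbf p$ and using \eqref{lyap}, we get
\begin{equation}\label{mom}
\E\int_0^te^{-I}U\dd s\le C\Big(1+x+\E\int_{[0,t]}e^{-I}\dd R\Big).
\end{equation}
This gives (i).

For (ii), take a concave $f\in C^2(\R)$ with slope $1$ on $(-\infty,\bar a]$ that is constant on $[\bar a+1,\infty)$. It is bounded on $[0,\infty)$, and $|\cL_if(y)|\le D_i(y,\bar a+1)$ for $y>\bar a+1$. By \eqref{ito},
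\[
\E\int_{[0,t]}e^{-I}\dd R\le C+\E\int_0^te^{-I}|\cG f(U,H)|\dd s.
\]
If the regimes are concave, $\cG f$ is bounded by Lemma \ref{kernel}(ii). In general $|\cG f(y,j)|\le C_\eta+\eta y$ for every $\eta>0$, and we conclude by \eqref{mom} with $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
For $\varepsilon\in(0,1]$, replace each $\sigma_i$ by $\sigma_i+\varepsilon$. The regimes stay concave, and $\alpha_i$ and $\kappa_i$ do not change. Let $v^\varepsilon,a^\varepsilon,b^\varepsilon$ be given by Proposition \ref{smooth} and \eqref{bdef}. Then $v^\varepsilon$ is a test function for the perturbed model; the bound on $\cG v^\varepsilon$ for large $x$ follows from $\cH v^\varepsilon=0$. By Lemma \ref{dynkin} and \eqref{M}, inequality \eqref{ver} holds in that model with $f=v^\varepsilon$, and it is an equality for $\pi^{a^\varepsilon,b^\varepsilon}$.

The constant $C_1$ does not depend on $\varepsilon$. So along a sequence $\varepsilon\downarrow0$ we have $v^\varepsilon\to v$ locally uniformly, $a^\varepsilon\to a^*$, and $b^\varepsilon\to b^*$ in $[0,\infty]^E$. The function $v$ is concave, non-decreasing and Lipschitz in $x$. The barriers $a^*$ and $b^*$ have the two stated properties.

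Let $\pi=(L,R)$ be admissible in the original model. By Lemma \ref{stab}, $U$ and hence $L$ have finite norms. Solve \eqref{refl} in the perturbed model with $A=x+X-L+R$, $a=0$ and $b=\infty$, and call the solution $(U^\varepsilon,\hat R^\varepsilon)$. For $\varepsilon=0$ the solution is $(U,0)$, so $\|U^\varepsilon-U\|_t+\|\hat R^\varepsilon\|_t\to0$. Apply \eqref{ver} to the strategy $(L,R+\hat R^\varepsilon)$ and let $\varepsilon\downarrow0$:
\begin{equation}\label{limit}
P_\pi(t)+\E\big[e^{-I(t)}v(U(t),H(t))\big]\le v(x,i).
\end{equation}
Since $v\ge-C_1$ on $[0,\infty)\times E$, letting $t\to\infty$ gives $V_\pi\le v$.

Now let $(U,L,R)$ belong to $\pi^{a^*,b^*}$, and let $(U^\varepsilon,L^\varepsilon,R^\varepsilon)$ belong to $\pi^{a^\varepsilon,b^\varepsilon}$ in the perturbed model. By dominated convergence,
\[
\|\Psi^\varepsilon(U)-\Psi(U)\|_t\le\varepsilon\|B\|_t+C\,\E\int_0^t\big|(U-b^\varepsilon(H))^+-(U-b^*(H))^+\big|\dd s\to0.
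\]
By Lemma \ref{stab} and \eqref{surplus}, all three processes converge in $\|\cdot\|_t$. The payoffs up to time $t$ converge as well. Indeed, one integrates by parts and uses that $e^{-I}\beta_H$ has a bounded derivative between its jumps, which are bounded and occur at a bounded rate.

Hence \eqref{limit} is an equality for $\pi^{a^*,b^*}$. By Lemma \ref{adm}, this strategy is admissible and $\E[e^{-I(t)}(1+U(t))]\to0$ along a sequence $t\to\infty$. Therefore $V_{\pi^{a^*,b^*}}=v=V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $p$ exists, and raise every discount rate by $s>0$. Then $(1-\eta)p$ satisfies Assumption \ref{growth} for small $\eta>0$. Let $V^s$ be the new value function and $\pi_s$ an optimal barrier strategy. By Lemma \ref{adm}(ii), $\pi_s$ is admissible for the original rates. The same lemma, applied to $\pi^{0,\infty}$, gives $V^s\ge-C$ uniformly in $s$.

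The identity $1=e^{-st}+s\int_0^te^{-s(t-u)}\dd u$ and the Markov property give
\[
V_{\pi_s}(x,i)=V^s(x,i)+s\,\E\int_0^\infty e^{-I(u)}V^s(U(u),H(u))\dd u\ge V^s(x,i)-Cs.
\]
By monotone convergence, applied to dividends and injections separately, $V_\pi\le\liminf_{s\downarrow0}V^s$ for every admissible $\pi$. This proves the first claim.

Suppose that no such $p$ exists. Solve $\dot p=\cK p$ with $p(0)=0$. The map $\cK$ is Lipschitz, $\cK p(i)$ is non-decreasing in $p_j$ for $j\ne i$, and $\cK0>0$. So by comparison $p(t)$ is non-decreasing, and positive for $t>0$. If it stayed below $\beta$, its limit would be a zero of $\cK$, which is excluded. Hence $p_i(t_0)>\beta_i$ for some $i$ and $t_0$.

Start from $(x,i)$ and reflect at zero. At a decision time $s$, pay the whole surplus if $s\le t_0$ and $p_{H(s-)}(t_0-s)<1$, and pay nothing otherwise. By concavity, $\mu_j(y)\ge\mu_j(0)+\alpha_jy$. Together with $\dot p=\cK p$, this shows that the process
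\[
e^{-I(s)}p_{H(s)}(t_0-s)U(s)+\int_0^se^{-I}\dd L,\qquad s\le t_0,
\]
has drift at least $-C$, and injections only increase it. So the expected discounted dividends are at least $p_i(t_0)x-C$. The injection cost is bounded uniformly in $x$ by Lemma \ref{adm}(ii). From any initial level one can first inject up to a large $x$ at cost at most $\beta_ix$. Letting $x\to\infty$ gives $V(\cdot,i)\equiv\infty$.
\end{proof}

\begin{remark}
In the boundary case the supremum need not be attained by any strategy. Take one regime with $\mu(x)=qx$, $\sigma=1$, $\gamma=0$ and $r>0$, so that $\cK1=0$. Write $\bar B,\bar L,\bar R$ for the integrals of $e^{-qt}$ against $B,L,R$. Then $e^{-qt}U=x+\bar B-\bar L+\bar R$, so
\[
V_\pi(x)=x-(\beta-1)\E\bar R(\infty)-\lim_{t\to\infty}\E[e^{-qt}U(t)],\qquad\bar R(\infty)\ge\sup_t(\bar L-x-\bar B)^+.
\]
Thus $V_\pi(x)\le x-(\beta-1)\E\sup_t(-x-\bar B)^+$. By Lemma \ref{adm}(ii), this bound is approached by waiting a long time before using $\pi^{0,0}$. The inequality is strict if dividends are paid with positive probability, because $\bar B$ can still fall arbitrarily low afterwards. If none are paid, then $V_\pi\le0$. So for large $x$ no strategy is optimal.
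\end{remark}

\section{Necessity of the concavity condition}\label{necessity}

We prove Theorem \ref{converse}, writing $\cL$ for the generator of regime $1$. Assumption \ref{growth} holds with $p=(1,1)$ for any choice of the remaining parameters. We shall make $V(x,1)-x$ dip and then exceed all its earlier values.

\emph{Step 1: a test payoff.} By continuity, there are $k\ge0$ and an interval $[x_1,x_2]\subset(0,\infty)\setminus\{k\}$ on which $G(\cdot,k)$ is not concave. Non-concavity survives small uniform perturbations. Average $\phi_{k'}$ over $k'$ slightly above $k$ with a smooth density. Then add a small multiple of a smooth concave function whose derivative is positive, is constant near $(-\infty,0]$ and near $\infty$, and has $[x_1,x_2]$ as a level set. After scaling and adding a constant, we obtain a smooth concave $w$ such that:
\begin{itemize}
\item $w''$ has compact support in $(0,\infty)$, $\beta:=w'(0)>1$ and $\varrho:=w'(\infty)\in(0,1)$;
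\item $w(x)=x$ on $[x_1,x_2]$, and $w(x)<x$ elsewhere;
\item $\cL w$ is not concave on $[x_1,x_2]$.
\end{itemize}
Take this $\beta$ as the cost of capital, and define $r$ by $r/(r+q)=\varrho$.

The continuous function $\cL w-qw$ lies strictly below its concave envelope on some interval $(y_1,y_3)\subset[x_1,x_2]$, and touches it at both ends. So for some $c_0$, the function $\cL w-qw+c_0x$ attains its maximum over $[x_1,x_2]$ at $y_1$ and $y_3$, but not between them. Fix $y_2\in(y_1,y_3)$ and $c$ slightly above $c_0$.

Let $\Theta$ be a polynomial with $\Theta(\varrho)=\Theta(\beta)=0$ and $\Theta(1)=c$. Define $g$ by $g'=\Theta(w')$ and $g(x)=cx$ on $[x_1,x_2]$. Then $\psi:=\cL w-qw+g$ is continuous, has linear growth, and satisfies
\begin{equation}\label{dip}
\psi(y_2)<\psi(y_1),\qquad\max_{[x_1,y_2]}\psi<\psi(y_3).
\end{equation}

\emph{Step 2: the model.} Let $\lambda=\lambda_{12}$ be large. Then $w_\lambda:=w+g/\lambda$ is concave, and its slope falls from $\beta$ to $\varrho$. Define the bounded jump $J=J_{12}\le0$ by
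\[
\mathbb P(-J>x)=\frac{w_\lambda'(x)-\varrho}{\beta-\varrho}.
\]
Let $u(y):=\varrho y^+-\beta y^-$. Differentiation shows that $\E u(x+J)=w_\lambda(x)+c_\lambda$ for a constant $c_\lambda$. Put $d_\lambda:=\lambda c_\lambda/(\lambda+q)$.

\emph{Step 3: bounds on $V$.} Fix $x_0\in(0,x_1)$ with $w'(x_0)<\beta$. Let $\chi$ be smooth, constant on $(-\infty,x_0]$ and affine near $\infty$. Define
\[
W_\chi(\cdot,1):=w+\chi/\lambda+d_\lambda,\qquad W_\chi(\cdot,2):=u.
\]
For large $\lambda$ we have $0\le W_\chi'\le\beta$. In regime $2$, $\cH W_\chi=0$, and the supremum in $\cM$ is attained by paying everything. In regime $1$, direct calculation gives
\[
\cG W_\chi=\psi-\chi+O\Big(\frac{1+x}\lambda\Big),\qquad\cM W_\chi-W_\chi=\cM w-w+O\Big(\frac{1+x}\lambda\Big).
\]
Note that $\cM w=w$ on $[0,x_2]$. Lemma \ref{dynkin} applies in spite of the kink of $u$, with $u'$ read as the right derivative. Indeed, in regime $2$ the surplus moves only through $L$ and $R$, and a barrier strategy injects there only at the time of entry.

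Given $\eta>0$, choose $\underline\chi$ and $\overline\chi$ of the above type, within $2\eta(1+x)$ of $\psi$ on $[x_1,x_2]$, such that on $[0,\infty)$
\[
\underline\chi\le\psi-\eta(1+x),\qquad\overline\chi\ge\psi+r(\cM w-w)+\eta(1+x).
\]
For large $\lambda$, \eqref{ver} gives $V\le W_{\overline\chi}$. The reverse inequality for the barriers $a=0$, $b(1)=\infty$, $b(2)=0$, together with Lemma \ref{adm}, gives $V\ge W_{\underline\chi}$. Thus $F(x):=\lambda(V(x,1)-x-d_\lambda)$ satisfies
\[
\lambda(w(x)-x)+\underline\chi(x)\le F(x)\le\lambda(w(x)-x)+\overline\chi(x).
\]
Take $\eta$ small and then $\lambda$ large. Both bounds are continuous, and $w(x)<x$ on $[0,x_1)$. So \eqref{dip} yields $\delta\in(0,y_2-y_1)$ with
\begin{equation}\label{F}
\sup_{|x-y_2|\le\delta}F(x)<F(y_1),\qquad\sup_{[0,y_2]}F<\inf_{|x-y_3|\le\delta}F(x).
\end{equation}

\emph{Step 4: conclusion.} Suppose that $\pi^{a,b}$ is optimal. Then $V(\cdot,1)$ has slope $\beta$ on $[0,a(1)]$, so $F$ increases there, and \eqref{F} forces $a(1)<y_2$. Start in regime $1$ from $y\in\{y_2,y_3\}$. By right-continuity and independence, with positive probability the first decision time $T$ precedes the switch and $|U(T-)-y|\le\delta$. On this event, leaving the surplus $z$ and then following $\pi^{a,b}$ is worth $U(T-)+d_\lambda+F(z)/\lambda$.

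If $b(1)\ge y_2$, take $y=y_2$. The barrier strategy leaves a surplus within $\delta$ of $y_2$, and by \eqref{F} leaving $y_1$ is strictly better. If $b(1)<y_2$, take $y=y_3$. The barrier strategy leaves at most $y_2$, and by \eqref{F} paying nothing is strictly better. Both modified strategies are admissible by Lemma \ref{adm}(ii). This contradicts optimality.\qed

\section{Optimal strategies for general modulating processes}\label{gen}

We work in the setting of Theorem \ref{general}. Let $\cC$ be the class of concave non-decreasing functions on $\R$ with slope $\beta$ on $(-\infty,0]$. For $x\in\R$, let $(Y,R^0)$ be the surplus and the injections when no dividends are paid and the surplus is reflected at zero.

\begin{lemma}\label{frozen}
Fix a path of $(X,H)$, so that only $(B,N)$ is random. For $t>0$ and $w\in\cC$, the function
\[
S_tw(x):=\E\Big[e^{-I(t)}w(Y(t))-\beta\int_{[0,t]}e^{-I}\dd R^0\Big]
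\]
belongs to $\cC$. Moreover, every strategy with $L=0$ and $\E R(t)<\infty$ satisfies
\begin{equation}\label{min}
\E\Big[e^{-I(t)}w(U(t))-\beta\int_{[0,t]}e^{-I}\dd R\Big]\le S_tw(x).
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $X=0$ and $H\equiv y$. If $w\in\cC$ is bounded above, then $w(x)=w(\infty)-\beta\E(x+J)^-$, where $J\le0$ is integrable and $\mathbb P(-J>x)=w_+'(x)/\beta$. Let regime $y$ switch at rate $\lambda$, with jump $J$, to an absorbing zero regime. Give both states the discount rate $q_y$, the cost $\beta$ and the intensity $r=0$.

Theorem \ref{main}(i) applies to this model, with $a^*=0$. Its value function in regime $y$ is, up to a constant, $\int_0^\infty\lambda e^{-\lambda s}S_sw\dd s$. So this function belongs to $\cC$, and it is again bounded above. Iterate $n$ times with $\lambda=n/t$. By the Markov property, the average of $S_sw$ over the Erlang law with $n$ stages and mean $t$ belongs to $\cC$. Since $s\mapsto S_sw(x)$ is bounded and continuous, letting $n\to\infty$ gives $S_tw\in\cC$. For general $w$, use $w(\cdot\wedge n)\uparrow w$.

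To prove \eqref{min}, let $R^\varepsilon:=\varepsilon\lfloor R/\varepsilon\rfloor$. Solve \eqref{refl} with $A=x+R^\varepsilon$, $a=0$ and $\Psi=\Xi$, obtaining $(U^\varepsilon,\hat R^\varepsilon)$. Consider
\[
e^{-I(s)}S_{t-s}w(U^\varepsilon(s))-\beta\int_{[0,s]}e^{-I}\dd(R^\varepsilon+\hat R^\varepsilon),\qquad s\le t.
\]
This process has an integrable supremum. By the strong Markov property, it evolves as a martingale apart from the finitely many extra injections made by $R^\varepsilon$. These cannot increase it, because $S_{t-s}w$ is $\beta$-Lipschitz. So \eqref{min} holds for $R^\varepsilon+\hat R^\varepsilon$. Let $\varepsilon\downarrow0$ and use Lemma \ref{stab}.

(ii) If $X$ and $H$ are step functions, apply (i) backwards over the intervals on which both are constant. At a jump of $X$ of size $c$, we have $w(U(s))-\beta\Delta R(s)\le w(U(s-)+c)$, with equality for reflection at zero. The restriction of $w(\cdot+c)$ to $[0,\infty)$ extends to an element of $\cC$, so the induction continues.

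(iii) For a general path, choose step functions $X^n\to X$ uniformly on $[0,t]$. Let $d$ be a bounded pseudometric on $E$ that describes convergence of $(\mu_y(x),\sigma_y(x),\gamma_y(x,\cdot))$ in $\R^2\times L^1(Z_1)\times L^2(Z_2)$ for each rational $x\ge0$. By \eqref{lip}, this implies convergence for all $x\ge0$. Since $d$ is separable, there are step functions $H^n$ with
\[
\int_0^t\big(d(H^n(s),H(s))+|q_{H^n(s)}-q_{H(s)}|\big)\dd s\to0.
\]
By dominated convergence in the estimates proving \eqref{L1} below, $\|\Xi^n(U)-\Xi(U)\|_t\to0$ whenever $\|U\|_t<\infty$. Lemma \ref{stab} now lets us pass to the limit in both assertions. For \eqref{min}, we add reflection at zero to $R$ in the $n$-th model, as in (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We first bound $Y$ and $R^0$ for $x\ge0$. Condition on $(X,H)$ and put $\xi_n:=1+\sup_{s\in[n,n+1]}|X(s)-X(n)|$. By Lemma \ref{frozen} with $w(x)=-\beta x^-$, the expected discounted injection over $(n,n+1]$ is largest when $Y(n)=0$. By Lemma \ref{stab}, it is therefore at most $Ce^{-I(n)}\xi_n$. Since $\mu_y(x)\le K+(q_y-q_0)x$, the product rule for $e^{q_0t-I(t)}(Y(t)-X(t))$ then gives
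\[
\E\big[e^{-I(t)}Y(t)\,\big|\,X,H\big]\le e^{-q_0t}\Big(x+C\sum_{0\le n\le t}\xi_n\Big).
\]
By the Markov property, $\E_y\xi_n$ is bounded in $n$ and $y$. Put $\rho:=\E e^{-q_0T(1)}<1$. Then for some $C_0>0$ and all $x\ge0$ and $y\in E$,
\begin{equation}\label{cycle}
\E e^{-I(T(1))}\le\rho,\qquad\E\big[e^{-I(T(1))}Y(T(1))\big]\le\rho x+C_0,\qquad\E\int_{[0,T(1)]}e^{-I}\dd R^0\le C_0.
\end{equation}

Let $C_3:=\beta C_0/(1-\rho)$. Let $\mathcal D$ be the set of measurable $f$ with $f(\cdot,y)\in\cC$ and $-C_3\le f(x,y)\le\rho x+C_3$ for $x\ge0$. Define
\[
\Gamma f(x,y):=\E_{(x,y)}\Big[e^{-I(T(1))}\cM f\big(Y(T(1)),H(T(1))\big)-\beta\int_{[0,T(1)]}e^{-I}\dd R^0\Big].
\]
We have $\cM f(\cdot,y)\in\cC$ and $-C_3\le\cM f(x,y)\le x+C_3$ for $x\ge0$. By Lemma \ref{frozen}, applied conditionally on $(X,H,T)$, and by \eqref{cycle}, $\Gamma$ maps $\mathcal D$ into itself. The set $\mathcal D$ is complete for the norm
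\[
\sup_{x\ge0,\ y\in E}\frac{|f(x,y)|}{x+2C_0/(1-\rho)},
\]
and by \eqref{cycle} $\Gamma$ contracts distances by the factor $(1+\rho)/2$. Let $v$ be its fixed point, and put $b^*(y):=\inf\{x:v_+'(x,y)\le1\}$. As after \eqref{bdef}, $b^*\le2C_3/(1-\rho)$.

Let $\pi$ be admissible, and let $\nu_n$ be its dividend at $T(n)$. Then
\[
\nu_n+v\big(U(T(n)),H(T(n))\big)\le\cM v\big(U(T(n))+\nu_n,H(T(n))\big).
\]
Apply \eqref{min} between consecutive decision times, conditionally on $(X,H,T)$ and on the past. Then use the Markov property of $(X,H)$ at the independent renewal times, and $\Gamma v=v$. By induction,
\[
\E\Big[\int_{[0,T(n)]}e^{-I}(\mathrm dL-\beta\dd R)+e^{-I(T(n))}v\big(U(T(n)),H(T(n))\big)\Big]\le v(x,y).
\]
Since $v\ge-C_3$ and $\E e^{-I(T(n))}\le\rho^n$, we get $V_\pi\le v$.

For $\pi^{0,b^*}$ every step is an equality, by \eqref{M}. This strategy is admissible, since by \eqref{cycle} its expected discounted injections are at most $\sum_{n\ge0}\rho^nC_0$. Its surplus at the times $T(n)$ is bounded, so the last term above vanishes as $n\to\infty$. Hence $V_{\pi^{0,b^*}}=v=V$.
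\end{proof}

\appendix
\section{Proofs of auxiliary results}

\subsection{Proof of Lemma \ref{kernel}}
(i) Take
\[
\tau_M(s):=K(1+M)+\int_{Z_2}\big((1+M)\ell(z)-s\big)^+\,\Pi(\mathrm dz).
\]
The second term has integral $(1+M)^2\|\ell\|_{L^2}^2/2$ over $(0,\infty)$. The part of $D$ coming from $Z_1$ is continuous, by the $L^1$-continuity of $x\mapsto\gamma(x,\cdot)$ and dominated convergence. The part coming from $Z_2$ is continuous by dominated convergence.

(ii) Since $(k-y)^+\le y^-+k1_{\{y<k\}}$, for $x>k$ we have
\[
D(x,k)\le D(x,0)+k\,\Pi\big(|\gamma(x,\cdot)|>x-k\big).
\]
The first term is $o(x)$ by \eqref{deficit}. The second is bounded for large $x$, by \eqref{lip} and Markov's inequality. In a concave regime $D(\cdot,k)$ is convex on $(k,\infty)$, and a convex function that is $o(x)$ is non-increasing. Finally, $\mu=\lim_{k\to\infty}G(\cdot,k)$ is concave.\qed

\subsection{Proof of Lemma \ref{stab}}
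We use the $L^1$ method of Graham \cite{Gra}. Let $\Delta:=\Psi(U)-\Psi(U')$ and $s\le t\le s+1$. On $[s,t]$, the drift, the jumps from $Z_1$ and the dividends contribute expected total variation at most $C(t-s)\|U-U'\|_t$. The rest is a local martingale whose predictable bracket is at most $C(t-s)\sup_{u\le t}|U(u)-U'(u)|^2$. By Lenglart's inequality, its expected supremum is at most three times the expected square root of the bracket. Hence
\begin{equation}\label{L1}
\E\sup_{u\in[s,t]}|\Delta(u)-\Delta(s)|\le C\sqrt{t-s}\,\|U-U'\|_t.
\end{equation}
In the same way, $\|\Psi(0)\|_t\le C_t$.

The map $y\mapsto\sup_{s\le\cdot}y(s)^+$ is $1$-Lipschitz for the uniform norm. So \eqref{refl} defines a contraction on time intervals of a fixed small length. Working through successive intervals gives existence, uniqueness, the bound, and Lipschitz dependence on $(A,a)$. To vary $\Psi$, note that $(U,R)$ also solves the equation with data $(A+\Psi(U)-\Psi'(U),a,\Psi')$.

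For the last assertion, let $\tau_n:=\inf\{t:U(t)>n\}$ and $U_n:=U1_{[0,\tau_n)}$. Then $U_n$ is bounded and $U_n\le|A|+|\Xi(U_n)|$. By \eqref{L1}, $\|U_n\|_t$ is bounded uniformly in $n$. Let $n\to\infty$.\qed

\subsection{Proof of Lemma \ref{dynkin}}
By Lemma \ref{stab} and \eqref{surplus}, $\|U\|_t$ and $\E L(t)$ are finite. It\^o's formula holds for functions with an absolutely continuous derivative \cite[Chapter IV, Theorem 71]{Pro}. By the occupation time formula, $(U,H)$ spends zero time at the exceptional points.

Apply It\^o's formula between regime switches. Split each jump of $f(U,H)$ into $f(U,H)-f(U-\Delta R,H)=\nabla f\,\Delta R$ and a remainder, and compensate the remainders. This gives \eqref{ito} without expectations, up to a local martingale. Every other term has an integrable supremum on $[0,t]$, so the local martingale has mean zero. The two inequalities follow on adding $\E\int_0^te^{-I}\dd L=\E\int_0^te^{-I}r_H\nu\dd s$ and subtracting the injection cost.\qed

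\end{document}
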